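# Universal line shape at the Lieb modes of 1D bosons in a trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the dynamic structure factor of $N$ harmonically trapped one-dimensional (1D) bosons near the Lieb modes, in the frequency window where the local density approximation fails. At any interaction strength, the response equals that of a homogeneous gas at the central density convolved with the square of the Airy function. The width of the window scales as $N^{-2/3}$ and is fixed by the homogeneous dispersion, with no free parameter. The power law with exponent $\mu_1-1/2$ predicted by Golovach, Minguzzi, and Glazman is the tail of this line shape. Its divergence is replaced by a peak of height $\propto N^{(2\mu_1-1)/3}$, accompanied by interference fringes that determine the two x-ray edge exponents separately. The result extends to temperatures comparable to the width. At arbitrary interaction we derive it within nonlinear Luttinger liquid theory. In the Tonks-Girardeau limit we prove it from the microscopic Hamiltonian, with an error bound.

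## I. Introduction

A repulsive 1D Bose gas has two branches of excitations, the Lieb-1 and Lieb-2 modes [1]. Creating either one shakes up the phonons, as in the x-ray edge problem, and the dynamic structure factor $S(q,\omega)$ acquires a power-law singularity at the mode frequency. The exponents [2–5] and amplitudes [6] are known for a homogeneous gas at any interaction strength.

Bragg spectroscopy measures $S(q,\omega)$ in a trap [7–9]. Golovach, Minguzzi, and Glazman [10] averaged the homogeneous response over the density profile, which is the local density approximation (LDA). They found that the singularity at the Lieb-1 mode survives, with its exponent lowered from $\mu_1$ to $\mu_1-1/2$. The later comparisons of Bethe ansatz theory with experiment [8,9] also rest on the LDA.

The LDA cannot hold at the singularity itself. A singularity takes an infinite time to form, and meanwhile the excitation moves to regions of different density. Results beyond the LDA exist for three cases without an interaction-dependent edge exponent. Vignolo, Minguzzi, and Tosi [11] wrote the free-fermion response as a sum of Laguerre polynomials. Orignac et al. [12] wrote the response of a linear Luttinger liquid as a sum of Bessel functions. Zambelli et al. [13] developed an eikonal approximation for a mean-field condensate at large $q$. To our knowledge, the fate of the many-body edge singularities beyond the LDA has not been determined.

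In this paper we determine it for both modes and arbitrary interaction. The one-body part of the mechanism is familiar. A cubic phase produces Airy functions in spectral line satellites [14] and in the Franz-Keldysh effect [15], and it is implicit in the eikonal phase of Ref. [13]. We show that this phase factorizes from the phonon shake-up in the limit of a weak trap, and we obtain the resulting family of line shapes. The Airy behavior found here originates at the center of the cloud. It is distinct from the Airy scaling at the cloud's boundary [16].

Section II states the results. Section III derives them from the mobile impurity model, which also underlies the exponent of Ref. [10]. That derivation is an expansion within an effective field theory, not a mathematical theorem about the many-body Hamiltonian. Section IV treats the two limits of the interaction independently of the impurity model, and Sec. V discusses observability. The appendices estimate the neglected terms, average over an array of tubes, and extend the Tonks-Girardeau proof to finite temperature.

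## II. Qualitative consideration and main results

We set $\hbar=k_B=1$ and consider

$$
H=\sum_{j=1}^N\left[\frac{p_j^2}{2m}+V(x_j)\right]+g\sum_{i<j}\delta(x_i-x_j),\qquad V(x)=\frac{m\omega_0^2x^2}{2}. \tag{1}
$$

The cloud has length $2L$ and coarse-grained central density $n_0$. We take $N\to\infty$ at fixed $n_0$, $q$, and $\gamma=mg/n_0$, so that $\omega_0\propto1/N$ and $L\propto N$. With $\rho_q=\sum_je^{-iqx_j}$, we define

$$
C_N(t)=\langle\rho_q(t)\rho_q^\dagger(0)\rangle-|\langle\rho_q\rangle|^2,\qquad S_N(q,\omega)=\int dt\,e^{i\omega t}C_N(t), \tag{2}
$$

and $\bar S=S_N/2L$. The corresponding functions per unit length of a homogeneous gas of density $n_0$ are $C_0$ and $S_0$.

### A. Edge singularities of the homogeneous gas

Let $\varepsilon(q,n)$ be either Lieb mode. We write $\varepsilon$, $u=\partial_q\varepsilon$, and $\varepsilon_n=\partial_n\varepsilon$ for its value and derivatives at $n=n_0$. The sound velocity is $v$ and the Luttinger parameter is $K=\pi n_0/mv$. The Lieb-1 mode has $u>v$, and the Lieb-2 mode has $|u|<v$.

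The shake-up of right- and left-moving phonons is described by the exponents [3–5]

$$
\mu_{R,L}=\frac{K}{4\pi^2}\left(\frac{\varepsilon_n\pm qv/n_0}{u\mp v}\right)^2. \tag{3}
$$

They enter through two combinations,

$$
a=\mu_R+\mu_L,\qquad b=\mu_L+\mu_R\,\mathrm{sgn}(v-u). \tag{4}
$$

At long times $t>0$, the mode contributes

$$
C_0(t)\simeq A\,t^{-a}\,\Theta(t)\,e^{-i\varepsilon t-i\pi b/2},\qquad
\Theta(t)=\prod_{\nu=R,L}\left(\frac{\pi T|c_\nu|t/v}{\sinh(\pi T|c_\nu|t/v)}\right)^{\mu_\nu}, \tag{5}
$$

where $c_{R,L}=v\mp u$. The factor $\Theta$ accounts for a low temperature $T$ [17]. At $T=0$, the singular part of the response is

$$
S_0\simeq2A\,\Gamma(1-a)\,|\omega-\varepsilon|^{a-1}\sin\frac{\pi\,[a+b\,\mathrm{sgn}(\omega-\varepsilon)]}{2}. \tag{6}
$$

The exponent at the Lieb-1 mode is thus $\mu_1=1-a$. Equation (6) defines the amplitude $A$, which is known at any $\gamma$ from Bethe ansatz form factors [6].

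### B. Scales set by the trap

Near the center of the trap, the local mode frequency is

$$
\varepsilon(q,n(x))\simeq\varepsilon-\frac{\alpha x^2}{2},\qquad \alpha=\frac{n_0\varepsilon_n\omega_0^2}{v^2}. \tag{7}
$$

Resolving a frequency interval $\Delta$ takes a time $1/\Delta$. In that time the excitation travels a distance $\ell=|u|/\Delta$, and its local frequency changes by $\alpha\ell^2/2$. The LDA fails when this change reaches $\Delta$, which gives

$$
\Delta=\left(\frac{n_0\varepsilon_n\,u^2\omega_0^2}{2v^2}\right)^{1/3}\propto N^{-2/3},\qquad \ell=\frac{|u|}{\Delta}\propto N^{2/3}. \tag{8}
$$

Two consequences make the problem solvable. Since $\ell\ll L$, the phonons involved see a uniform medium. Since $\Delta\gg\omega_0$, the window contains many trap levels.

We assume $u\neq0$, which excludes the Lieb-2 mode at $q=\pi n_0$, and we write the formulas for $\varepsilon_n>0$. We take $q$ generic, so that no other singularity of the LDA spectrum falls at the frequency $\varepsilon$. Spectra are understood with a resolution equal to an arbitrarily small but fixed fraction of $\Delta$.

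### C. Line shape

Our main result is that, for $t\sim1/\Delta$ and $T\lesssim\Delta$, the mode contributes

$$
C_N(t)\simeq C_0(t)\;\ell\sqrt{\frac{\pi}{\tau}}\;\exp\left(\frac{i\pi}{4}+\frac{i\tau^3}{12}\right),\qquad \tau=\Delta t>0. \tag{9}
$$

The relative correction is of order $N^{-2/3}$, up to logarithms. Equivalently, apart from a background that is smooth on the scale $\Delta$,

$$
S_N(q,\omega)=2\pi\ell\int dz\,\mathrm{Ai}^2(z)\,S_0(q,\omega-z\Delta). \tag{10}
$$

In terms of the scaled detuning $s=(\omega-\varepsilon)/\Delta$, this reads

$$
\bar S(q,\omega)=\bar S_{\rm reg}+\sqrt\pi\,A\,\frac{\ell}{L}\,\Delta^{a-1}F(s), \tag{11}
$$

$$
F(s)=\mathrm{Re}\int_0^\infty\frac{d\tau}{\tau^{a+1/2}}\,\Theta(\tau/\Delta)\exp\left[is\tau+\frac{i\tau^3}{12}+\frac{i\pi(1-2b)}{4}\right]. \tag{12}
$$

Here $\bar S_{\rm reg}$ is the smooth background. The meaning of the integrals for $a\ge1/2$ is given in Sec. III C. At $T=0$ the function $F$ is entire and depends only on $a$ and $b$. It has three main features.

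*1. Power-law tails.* At large $|s|$, the nonoscillating part of $F$ is

$$
F_\infty(s)=\Gamma(\tfrac12-a)\,|s|^{a-1/2}\times
\begin{cases}\sin[\pi(a+b)/2],&s>0,\\ \cos[\pi(a-b)/2],&s<0.\end{cases} \tag{13}
$$

At the Lieb-1 mode this is the law $|\omega-\varepsilon|^{-(\mu_1-1/2)}$ of Ref. [10].

*2. A finite peak.* For $\mu_1>1/2$ the LDA diverges. Equation (11) gives instead

$$
\max_\omega\bar S\simeq\sqrt\pi\,A\,\frac{\ell}{L}\,\Delta^{-\mu_1}\max_sF\;\propto\;N^{(2\mu_1-1)/3}. \tag{14}
$$

The width $\Delta$ is parametrically smaller than the estimate $|u|\sqrt{m\omega_0}\propto N^{-1/2}$ of the quantum broadening in Appendix A of Ref. [10].

*3. Fringes.* For $s\to-\infty$, the function $F$ also contains the term

$$
F_{\rm osc}(s)\simeq\frac{\sqrt\pi}{2^{a}}\,|s|^{-(a+1)/2}\sin\left(\frac43|s|^{3/2}+\frac{\pi b}{2}\right), \tag{15}
$$

which the LDA misses. Below the edge, the probe is resonant at the two points $x=\pm\ell\sqrt{|s|}$. An excitation created at one point travels to the other and interferes with the excitation created there. At the Lieb-1 mode, the envelope of the fringes gives $\mu_R+\mu_L$ and their phase gives $\mu_L-\mu_R$.

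## III. Dynamic structure factor at arbitrary interaction strength

### A. Mobile impurity in a trap

Near a Lieb mode, the gas is described by one mobile impurity $d$ coupled to phonons [2–5]. Let $\delta n$ and $w$ be the smooth density and velocity fields, with $[\delta n(x),w(x')]=-(i/m)\delta'(x-x')$. Including the trap, the Hamiltonian is

$$
H_{\rm eff}=\int dx\left[\frac{mn_0}{2}w^2+\frac{mv^2}{2n_0}\delta n^2+V(x)\,\delta n
+d^\dagger\big(\varepsilon-iu\partial_x+\varepsilon_n\,\delta n+q\,w\big)d\right]. \tag{16}
$$

The probe creates the impurity,

$$
\rho_q^\dagger\simeq\sqrt Z\int dx\,d^\dagger(x). \tag{17}
$$

We use the representation in which Eq. (17) contains no exponential of phonon fields. Such a factor can always be moved into the couplings by a unitary transformation.

The couplings are then fixed as in Ref. [4]. A uniform change of density shifts the mode by $\varepsilon_n\delta n$. A uniform flow shifts it by $qw$, by Galilean invariance. The trap enters only through its coupling to the density, so it brings no new parameter. Appendix A shows that all other terms are of higher order in $N^{-2/3}$.

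### B. Solution of the model

Two canonical transformations remove the trap from Eq. (16). The first completes the square,

$$
\delta n=\delta\tilde n-\frac{n_0V(x)}{mv^2}. \tag{18}
$$

It restores the homogeneous phonon Hamiltonian and adds the potential $-\alpha x^2/2$ of Eq. (7) to the impurity. The second is

$$
d(x)=e^{i\phi(x)}\tilde d(x),\qquad \phi(x)=\frac{\alpha x^3}{6u}. \tag{19}
$$

Since $u\phi'=\alpha x^2/2$, it cancels this potential. In terms of $\delta\tilde n$, $w$, and $\tilde d$, the Hamiltonian is exactly that of the homogeneous gas, and the initial state is its equilibrium state with no impurity. The trap survives only as the phase $e^{-i\phi(x)}$ in Eq. (17).

The impurity has a linear dispersion and therefore moves along a straight line. With $W=\varepsilon_n\delta\tilde n+qw$,

$$
\langle\tilde d(x,t)\tilde d^\dagger(x',0)\rangle=\delta(x-x'-ut)\,e^{-i\varepsilon t}B(t),\qquad
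B(t)=\left\langle\mathcal T e^{-i\int_0^tdt_1W(ut_1,t_1)}\right\rangle. \tag{20}
$$

To evaluate $B$, write $\delta\tilde n=\delta n_R+\delta n_L$ and $w=(v/n_0)(\delta n_R-\delta n_L)$. At $T=0$ the chiral densities have the correlators $(K/4\pi^2)[r+i(vt\mp x)]^{-2}$, where $r$ is a short-distance cutoff. Hence

$$
\langle W(ut,t)W(0,0)\rangle=\sum_{\nu}\frac{\mu_\nu c_\nu^2}{(r+ic_\nu t)^2}, \tag{21}
$$

with $\mu_\nu$ given by Eq. (3). The average in Eq. (20) is Gaussian, so $\ln B$ is minus the ordered double time integral of Eq. (21):

$$
\ln B(t)=-\sum_\nu\mu_\nu\ln\left(1+\frac{ic_\nu t}{r}\right)+it\sum_\nu\frac{\mu_\nu c_\nu}{r}. \tag{22}
$$

The last term is absorbed in $\varepsilon$. At finite $T$, the factor $-1/t^2$ in the long-time form of Eq. (21) becomes $-(\pi Tc_\nu/v)^2/\sinh^2(\pi Tc_\nu t/v)$, which multiplies $B$ by $\Theta(t)$. Thus $C_0=Ze^{-i\varepsilon t}B$ reproduces Eq. (5), with $A=Z\prod_\nu(r/|c_\nu|)^{\mu_\nu}$.

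In the trap, Eqs. (17), (19), and (20) give

$$
C_N(t)=C_0(t)\int dX\,e^{i\phi(X+ut/2)-i\phi(X-ut/2)}
=C_0(t)\,e^{i\alpha u^2t^3/24}\int dX\,e^{i\alpha tX^2/2}. \tag{23}
$$

For $t>0$ the last integral equals $e^{i\pi/4}\sqrt{2\pi/\alpha t}$. Substituting $\alpha=2\Delta^3/u^2$, we obtain Eq. (9). Without the cubic phase, Eq. (23) is the LDA.

To pass to frequencies, write $[2\pi\mathrm{Ai}(z)]^2$ as the double integral of $e^{i(y^3-y'^3)/3+iz(y-y')}$. Setting $\tau=y-y'$ and integrating over $(y+y')/2$ gives

$$
\mathrm{Ai}^2(z)=\frac{1}{4\pi^{3/2}}\int_{-\infty}^\infty\frac{d\tau}{\sqrt{-i\tau+0}}\,e^{iz\tau+i\tau^3/12}. \tag{24}
$$

The factor multiplying $C_0$ in Eq. (9) is therefore $2\pi\ell\int dz\,\mathrm{Ai}^2(z)e^{-iz\tau}$, and Eq. (10) follows. For $\varepsilon_n<0$ this factor is complex conjugated, so Eq. (10) holds with the real negative root $\Delta$ and $\ell=|u/\Delta|$. Finally, $S_N=2\,\mathrm{Re}\int_0^\infty dt\,e^{i\omega t}C_N(t)$ gives Eqs. (11) and (12).

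### C. Scaling function

At $T=0$, rotate the contour in Eq. (12) to $\arg\tau=\pi/6$ and expand $e^{is\tau}$. This yields

$$
F(s)=\frac13\sum_{k=0}^\infty\frac{s^k}{k!}\,12^{\beta_k}\,\Gamma(\beta_k)\cos\frac{\pi(4k+2-a-3b)}{6},\qquad \beta_k=\frac{k+\frac12-a}{3}. \tag{25}
$$

The series converges for all $s$.

For $a\ge1/2$, the integral (12) diverges at small $\tau$, where Eq. (5) no longer applies. Short times contribute only to the smooth background, so we define $F$ by analytic continuation in $a$, as in Eq. (25). At half-integer $a$, the poles multiply a polynomial in $s$ and combine with the background into $\ln\Delta$. None of this affects frequency derivatives of order $k>a-1/2$, for which Eqs. (10) and (12) converge at large $|z|$ and small $\tau$, respectively.

At large $|s|$, the end point $\tau=0$ contributes

$$
\Gamma(\tfrac12-a)\,|s|^{a-1/2}\cos\left[\frac{\pi(1-2b)}{4}+\frac{\pi(1-2a)}{4}\,\mathrm{sgn}\,s\right],
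$$

which is Eq. (13). For $s<0$ there is also a stationary point $\tau_*=2\sqrt{|s|}$. There the phase $s\tau+\tau^3/12$ equals $-\frac43|s|^{3/2}$ and its second derivative equals $\sqrt{|s|}$. The Gaussian integral around $\tau_*$ gives Eq. (15). At finite temperature the fringes are multiplied by $\Theta(\tau_*/\Delta)$.

Equation (24) gives closed forms in two cases:

$$
F=2\pi^{3/2}\mathrm{Ai}^2(s)\quad(a=b=0),\qquad
F=\pm2\pi^{3/2}\int_s^\infty\mathrm{Ai}^2(z)\,dz\quad(a=1,\ b=\mp1). \tag{26}
$$

They correspond to the limits of weak and strong interaction, to which we now turn.

## IV. Limiting cases

### A. Tonks-Girardeau regime

At $\gamma=\infty$, the density correlations are exactly those of free fermions [18]. Let $k_F=\sqrt{2mN\omega_0}$, $\kappa=q/k_F$, and $\theta=\omega_0t$. We fix $0<\kappa<2$ with $\kappa\ne1$. Upper and lower signs refer to the Lieb-1 and Lieb-2 modes.

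The parameters of Sec. II are $\mu_R=1$, $\mu_L=0$, $A=m/2\pi q$, $u=v(1\pm\kappa)$, and

$$
\varepsilon_\pm=N\omega_0(2\kappa\pm\kappa^2),\qquad \Delta_\pm^3=N\kappa(1\pm\kappa)^2\omega_0^3. \tag{27}
$$

At $T=0$, Eq. (9) predicts the contributions

$$
C_\pm(t)=\pm\frac{\exp\left(3\pi i/4-i\varepsilon_\pm t+i\Delta_\pm^3t^3/12\right)}{2\sqrt{\pi N}\,(\kappa\theta)^{3/2}}, \tag{28}
$$

which are of order one for $\theta\sim N^{-1/3}$.

Consider the commutator $\chi(t)=\langle[\rho_q(t),\rho_q^\dagger(0)]\rangle=C_N(t)-C_N^*(t)$. Its Fourier transform is $(1-e^{-\omega/T})S_N$. We prove that in the ground state of Eq. (1),

$$
\chi(t)=\big[C_+(t)+C_-(t)-\text{c.c.}\big]+O(N^{-2/3}), \tag{29}
$$

uniformly for $N^{1/3}\theta$ in any compact subset of $(0,\infty)$.

The commutator of two one-body operators is a one-body operator. For one particle, $x(t)=x\cos\theta+(p/m\omega_0)\sin\theta$, so

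$$
[e^{-iqx(t)},e^{iqx}]=-2i\sin Y\;e^{-iq[x(t)-x]},\qquad Y=N\kappa^2\sin\theta .
$$

The last exponential is a displacement operator. Its expectation value in oscillator level $j$ is $e^{-z/2}L_j(z)$, with $z=4N\kappa^2\sin^2(\theta/2)$. Summing over the occupied levels with $\sum_{j<N}L_j=L^{(1)}_{N-1}$ gives the exact expression

$$
\chi(t)=-2i\sin Y\;e^{-z/2}L^{(1)}_{N-1}(z). \tag{30}
$$

This is a time-domain counterpart of the sums in Ref. [11].

We now use the uniform Bessel-type expansion of the Laguerre polynomials [19], together with the large-argument form of $J_1$. Put

$$
\zeta=\frac{z}{4N},\qquad \Phi=2N\left(\sqrt{\zeta-\zeta^2}+\arcsin\sqrt\zeta\right).
$$

The expansion states that, uniformly for $\zeta\le1/2$ and $\Phi\ge1$,

$$
e^{-z/2}L^{(1)}_{N-1}(z)=\frac{\cos(\Phi-3\pi/4)+O(1/\Phi)}{2\sqrt{2\pi N}\;\zeta^{3/4}(1-\zeta)^{1/4}}. \tag{31}
$$

In our case $\sqrt\zeta=\kappa\sin(\theta/2)$, so the denominator equals $\sqrt{\pi N}(\kappa\theta)^{3/2}[1+O(\theta^2)]$. The phases expand as

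$$
\Phi=2N\kappa\theta-\frac{N\kappa(1+\kappa^2)\theta^3}{12}+O(N\theta^5),\qquad
Y=N\kappa^2\theta-\frac{N\kappa^2\theta^3}{6}+O(N\theta^5),
$$

and therefore

$$
\Phi\pm Y=\varepsilon_\pm t-\frac{\Delta_\pm^3t^3}{12}+O(N\theta^5). \tag{32}
$$

The product in Eq. (30) separates according to

$$
-2i\sin Y\cos(\Phi-\tfrac{3\pi}{4})=\tfrac12e^{3\pi i/4}\left[e^{-i(\Phi+Y)}-e^{-i(\Phi-Y)}\right]-\text{c.c.}
$$

The errors $1/\Phi$, $\theta^2$, and $N\theta^5$ are all $O(N^{-2/3})$. This proves Eq. (29), and with it the amplitude, phase, width, and error estimate of Eq. (9) in this limit.

The statement carries over to frequencies. Let $h(\tau)$ be a smooth, even, compactly supported window, and let $\hat h(s)=\int d\tau\,h(\tau)e^{is\tau}/2\pi$. Define the smoothed spectrum $S^h=\int dt\,e^{i\omega t}h(\Delta_\pm t)\chi(t)$. Then, at $\omega=\varepsilon_\pm+s\Delta_\pm$,

$$
\lim_{N\to\infty}\frac{q}{2\pi m\ell_\pm}\,\frac{\partial S^h}{\partial s}=\mp\int dz\,\hat h(s-z)\,\mathrm{Ai}^2(z). \tag{33}
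$$

To see this, note that Eq. (31) and the bound $|\chi|\le2N$, used for $\Phi<1$, give $|\chi|\le\text{const}\,|\tau|^{-3/2}$ on the support of $h$. The derivative supplies a factor $\tau$, so the error in Eq. (29) drops out by dominated convergence. Three of the four remaining terms oscillate in $\tau$ with frequencies of order $N^{2/3}$ and vanish by the Riemann-Lebesgue lemma. The fourth gives Eq. (33) through Eq. (24), in agreement with Eq. (26).

### B. Bogoliubov regime

For $\gamma\to0$ at fixed $q$ and $v$, the exponents (3) vanish as $1/K$. Then $S_0=2\pi A\,\delta(\omega-\varepsilon)$, with $\varepsilon^2=v^2q^2+(q^2/2m)^2$ and $A=n_0q^2/2m\varepsilon$. Equation (10) becomes

$$
S_N=\frac{4\pi^2A\ell}{\Delta}\,\mathrm{Ai}^2(s),\qquad \Delta^3=\frac{q^2u^2\omega_0^2}{4\varepsilon}. \tag{34}
$$

For $q\ll mv$, we can compare this with the exact hydrodynamic modes of the whole cloud, as used in Ref. [12]. They are $\delta n\propto P_j(x/L)$, with $\omega_j=(v/L)\sqrt{j(j+1)}$ and $L=\sqrt2\,v/\omega_0$. The zero-point amplitude of mode $j$ has variance $(2j+1)\omega_j/4gL$, so

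$$
S_N=2\pi\sum_j\frac{\pi(2j+1)\omega_j}{2gq}\,J^2_{j+1/2}(qL)\,\delta(\omega-\omega_j). \tag{35}
$$

For $qL\gg1$ and $j\approx qL$, the Bessel function is near its turning point [19]:

$$
J_{j+1/2}(qL)\simeq(2/qL)^{1/3}\,\mathrm{Ai}\!\left[(2/qL)^{1/3}(j+\tfrac12-qL)\right].
$$

Dividing the line weights by the spacing $v/L$ gives the envelope $(2\pi^2qv^2/g\Delta^2)\,\mathrm{Ai}^2(s)$, with $\Delta=(v/L)(qL/2)^{1/3}$. This is Eq. (34) for $\varepsilon=vq$, $u=v$, and $A=qv/2g$. The check includes the cloud's boundaries, which the model (16) ignores.

## V. Discussion

### A. Smallest momentum at which the edges are visible

The trap rounds the singularities at every $q$. At small $q$, the two Lieb modes are separated by $q^2/m^*$, where $m^*$ is an effective mass [5]. Meanwhile Eq. (8) gives $\Delta^3\simeq qn_0(\partial_nv)\omega_0^2/2$. The two edges can be told apart only if $q^2/m^*\gg\Delta$, that is,

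$$
q\gg q_*=\left[\tfrac12m^{*3}\,n_0\,(\partial_nv)\,\omega_0^2\right]^{1/5}\propto N^{-2/5}. \tag{36}
$$

This is parametrically stronger than the condition $q\gg\sqrt{m\omega_0}\propto N^{-1/2}$ of Ref. [10].

In the Tonks-Girardeau limit, $q_*=k_F(8N^2)^{-1/5}$. The crossover is visible in Eq. (30). For $q\ll q_*$, the phase $Y$ that splits the two modes stays small up to the time $1/\Delta$.

### B. Relation to experiments

For the experiment of Ref. [7], the parameters quoted in Ref. [10] are $\omega_0/2\pi\approx43$ Hz, $q\approx7.3\ \mu\text{m}^{-1}$, and $mv^2/2\pi\approx3.2$ kHz. The Bogoliubov formulas then give $\varepsilon/2\pi\approx5.4$ kHz, $\Delta/2\pi\approx0.16$ kHz, and $\ell/L\approx0.3$. The window spans about four trap quanta and corresponds to 8 nK.

Temperature damps the fringes at the rate

$$
\Gamma_T=\pi T\left(\mu_R\,|1-u/v|+\mu_L\,|1+u/v|\right), \tag{37}
$$

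so observing them requires $\Gamma_T\lesssim\Delta$. This is not met at the temperatures of a few kHz that Ref. [10] fitted to that experiment. For $\Gamma_T\gg\Delta$, the cubic phase is a correction of relative order $(\Delta/\Gamma_T)^3$, which supports the use of the LDA for thermally broadened spectra. Tighter longitudinal traps are more favorable for seeing the fringes, since $\Delta\propto\omega_0^{2/3}$ at fixed central density.

## Conclusion

Near a Lieb mode, a weak harmonic trap convolves the homogeneous response with $\mathrm{Ai}^2$ on the scale $\Delta\propto N^{-2/3}$. The resulting line shape contains the density-averaged power law as its tail. It also fixes the height and width of the peak and predicts fringes that carry both shake-up exponents. All its parameters belong to the homogeneous Lieb-Liniger model. We have not treated the Lieb-2 mode at $q=\pi n_0$, where the excitation stays near the trap center [20], or the fine structure on the scale $\omega_0$.

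## Appendix A: Neglected terms

We assume, as in the homogeneous theory [5], that the effective Hamiltonian has a local expansion in fields and gradients. Let $\eta=N^{-2/3}$ and use units with $n_0=m=1$. The integrals of Sec. III are controlled by $|x|\sim t\sim1/\eta$.

On these scales, each of $\delta n$, $w$, $\partial_x$, $V(x)$, and $T$ is of order $\eta$. For the fields this follows from the $1/x^2$ decay of their correlators. For the trap it follows from $V(\ell)\sim(\ell/L)^2$. The phonon terms in Eq. (16) have density $\eta^2$ and are integrated over $x$ and $t$. The impurity terms, other than the constant $\varepsilon$, have energy $\eta$ and are integrated over $t$. Both contribute phases of order one.

No other term appears at this order:

- A term $Vw$ is odd under time reversal.
- A term $Vd^\dagger d$ is absent. A constant potential couples only to the total number of atoms, which $\rho_q$ conserves.
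- Terms oscillating with wave vector $2\pi n_0$ average out, because $V$ is smooth.

Every remaining local term has at least one more power of $\eta$. This covers the curvature of the impurity band, the quartic part of the density profile, cubic phonon terms, and two-phonon vertices. It also covers the position dependence of $u$, $v$, $K$, $Z$, and the couplings. Such terms give relative corrections of order $\eta$, with logarithms because the exponents $\mu_\nu$ vary with position.

Three effects need a separate comment.

1. *Phonon nonlinearity.* It is nonperturbative only within a distance $\sqrt{t/m^*}$ of the sound cone. The impurity is at the much larger distance $|u\mp v|t$.

2. *Broken integrability.* The Lieb-1 excitation is stable at any uniform density and flow velocity. A decay rate induced by the trap must therefore contain a gradient of the fields or of $V$. It is at most of order $\eta^2$, which is negligible over the time $1/\eta$.

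3. *Remote parts of the cloud.* They change the phonon correlators near the center by terms of order $1/L^2$, a relative correction $(\ell/L)^2\sim\eta$. Their direct contribution to $C_N$ carries the phase $e^{-i\varepsilon(q,n(X))t}$. For generic $q$ this phase is not stationary at the frequency $\varepsilon$, so the contribution belongs to $\bar S_{\rm reg}$.

## Appendix B: Averaging over an array of 1D systems

Let the atom number in the tubes have a distribution $P(N)$ that ends with a step at $N_{\max}$, as in Ref. [10]. Suppose the thresholds $\varepsilon(N)$ are dense on the scale $\Delta$. For $t\sim1/\Delta$, only tubes with $N_{\max}-N\sim N^{1/3}$ contribute near the highest threshold. They share $\Delta$, $a$, and $b$ to leading order.

Averaging the phase $e^{-i\varepsilon(N)t}$ multiplies Eq. (9) by

$$
\frac{iP(N_{\max})}{t\,\partial\varepsilon/\partial N}.
$$

The line shape is therefore Eq. (12) with $(a,b)\to(a+1,b-1)$ and with $\Theta$ unchanged. The tail exponent becomes $\mu_1-3/2$ at any $\gamma$, in agreement with the two limits found in Ref. [10]. The fringes persist as long as $N_{\max}$ fluctuates between runs by less than about $N^{1/3}$.

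## Appendix C: Tonks-Girardeau gas at finite temperature

Take the grand-canonical state with Fermi function $f(E)=[e^{(E-N\omega_0)/T}+1]^{-1}$ and $T/\omega_0=O(N^{1/3})$. The commutator is linear in the occupation numbers. Summation by parts gives

$$
\chi_T=\sum_{M\ge1}p_M\,\chi_M,\qquad p_M=-\int_{(M-1/2)\omega_0}^{(M+1/2)\omega_0}f'(E)\,dE .
$$

Here $\chi_M$ is Eq. (30) with $L^{(1)}_{M-1}$ in place of $L^{(1)}_{N-1}$, at the same $Y$ and $z$.

The weights $p_M$ decay exponentially on the scale $|M-N|\sim N^{1/3}$, and $|\chi_M|\le2M$. Terms with $|M-N|>N/2$ are therefore exponentially small. For the others we use Eq. (31). At fixed $z$ we have $\partial\Phi/\partial M=2\arcsin\sqrt{z/4M}$, so

$$
\Phi_M=\Phi_N+(M-N)\kappa\theta+O\!\left(|M-N|\,\theta^3+(M-N)^2\theta/N\right).
$$

The amplitude changes by a relative amount $O(|M-N|/N)$. After averaging with $p_M$, these errors are $O(N^{-2/3})$.

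Each $C_\pm$ in Eq. (29) is thus multiplied by

$$
\sum_Mp_M\,e^{-i(M-N)\kappa\theta}=-\int dE\,f'(E)\,e^{-i\kappa t(E-N\omega_0)}+O(\theta)=\frac{\pi T\kappa t}{\sinh(\pi T\kappa t)}+O(N^{-1/3}).
$$

This is $\Theta(t)$ of Eq. (5), since $\mu_R=1$, $\mu_L=0$, and $|c_R|/v=\kappa$ for both modes. It proves Eq. (9) for the Tonks-Girardeau gas at $T\lesssim\Delta$, with error $O(N^{-1/3})$.

## References

[1] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963); E. H. Lieb, Phys. Rev. **130**, 1616 (1963).

[2] M. Khodas, M. Pustilnik, A. Kamenev, and L. I. Glazman, Phys. Rev. Lett. **99**, 110405 (2007).

[3] A. Imambekov and L. I. Glazman, Phys. Rev. Lett. **100**, 206805 (2008).

[4] A. Kamenev and L. I. Glazman, Phys. Rev. A **80**, 011603(R) (2009); A. Imambekov and L. I. Glazman, Phys. Rev. Lett. **102**, 126405 (2009).

[5] A. Imambekov, T. L. Schmidt, and L. I. Glazman, Rev. Mod. Phys. **84**, 1253 (2012).

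[6] A. Shashi, M. Panfil, J.-S. Caux, and A. Imambekov, Phys. Rev. B **85**, 155136 (2012); N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov, and V. Terras, J. Stat. Mech. (2012) P09001.

[7] D. Clément, N. Fabbri, L. Fallani, C. Fort, and M. Inguscio, Phys. Rev. Lett. **102**, 155301 (2009).

[8] N. Fabbri et al., Phys. Rev. A **91**, 043617 (2015).

[9] F. Meinert et al., Phys. Rev. Lett. **115**, 085301 (2015).

[10] V. N. Golovach, A. Minguzzi, and L. I. Glazman, Phys. Rev. A **80**, 043611 (2009); arXiv:0907.0483.

[11] P. Vignolo, A. Minguzzi, and M. P. Tosi, Phys. Rev. A **64**, 023421 (2001).

[12] E. Orignac, R. Citro, S. De Palo, and M.-L. Chiofalo, arXiv:1111.3803.

[13] F. Zambelli, L. Pitaevskii, D. M. Stamper-Kurn, and S. Stringari, Phys. Rev. A **61**, 063608 (2000).

[14] K. M. Sando and J. C. Wormhoudt, Phys. Rev. A **7**, 1889 (1973).

[15] D. E. Aspnes, Phys. Rev. **147**, 554 (1966).

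[16] J.-M. Stéphan, arXiv:1901.02770.

[17] For the mobile impurity model at low temperature, see C. Karrasch, R. G. Pereira, and J. Sirker, New J. Phys. **17**, 103003 (2015).

[18] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[19] C. L. Frenzen and R. Wong, SIAM J. Math. Anal. **19**, 1232 (1988); *NIST Digital Library of Mathematical Functions*, Secs. 18.15(iv), 10.17, and 10.19(iii).

[20] For the motion of Lieb-2 excitations in a trap, see D. C. Wadkin-Snaith and D. M. Gangardt, arXiv:1109.4310; G. E. Astrakharchik and L. P. Pitaevskii, arXiv:1210.8337.
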